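\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\N{\mathbb{N}}
\def\cf{\mathcal{F}}
\def\eps{\varepsilon}
\newcommand{\interior}{\operatorname{Int}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\title{Vitali's Covering Theorem without Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vitali's covering theorem is known to hold for Haar measure when the covering sets satisfy a doubling condition, but on groups such as the infinite torus no small sets satisfy that condition. We show that the group needs no hypothesis beyond metrizability. Every metrizable locally compact group has a compatible left invariant metric whose balls satisfy Vitali's covering theorem, the weak type $(1,1)$ maximal inequality with constant $3$, and Lebesgue's differentiation theorem. For compact groups we also determine which sequences of symmetric neighborhoods have a subsequence satisfying Vitali's theorem: exactly those whose packing densities do not tend to zero.

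As an application, on metrizable Abelian or compact groups the iterated limit in the Fourier inversion theorem of Edwards and Hewitt can be replaced by a single limit.
\end{abstract}

\maketitle

\section{Introduction}

Vitali's theorem says that if every point of a set $A\subset\R^d$ is the center of arbitrarily small balls from a given family, then a disjoint subfamily covers almost all of $A$. The statement makes sense for Haar measure on any metrizable locally compact group. The usual proof, however, depends on the fact that doubling the radius of a ball multiplies its measure by a bounded factor.

Comfort and Gordon \cite{CG} extended Vitali's theorem to invariant measures under a hypothesis of this kind. Edwards and Hewitt \cite{EH} developed differentiation on groups that have a sequence of sets $U_n$ shrinking to the identity with
\begin{equation}\label{doubling}
\mu(U_nU_n^{-1})\le C\mu(U_n)
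\end{equation}
(see also \S44 of \cite{HR2}). Their aim was to recover an integrable function almost everywhere from its Fourier transform. They achieved this by a single limit on such groups, and by an iterated limit on arbitrary Abelian or compact groups. This leaves the problem of whether the covering and differentiation theorems survive on the remaining groups.

The first test case is the infinite torus $\T^\N$, where \eqref{doubling} is impossible (section \ref{examples_section}). There the martingale basis of Rubio de Francia \cite{RF} differentiates integrals but is not translation invariant, and Kosz \cite{KO} showed that its translation invariant enlargement does not differentiate integrals (see also \cite{FR}).

In this article we solve the problem for all locally compact groups. If the group is metrizable, then Vitali's theorem, the maximal inequality and Lebesgue's theorem hold for the balls of a suitable left invariant metric, with constants that do not depend on the group (theorem \ref{main_thm}). If it is not metrizable, then no sequence of sets differentiates even the continuous functions (theorem \ref{metrizable_thm}). The covering theorem appears to be new already for $\T^\N$.

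Two earlier results hold without doubling. The invariant lifting of A. and C. Ionescu Tulcea \cite{IT} gives an invariant way of differentiating bounded functions on any locally compact group, using nets of measurable sets in place of a sequence of neighborhoods. Closer to our work is the random covering lemma of Lindenstrauss \cite{LI}. In the form given by Naor and Tao \cite{NT}, it yields a maximal inequality along any sufficiently sparse sequence of radii. Differentiation along a sparse sequence, and with it corollary \ref{fourier_cor} below, can also be reached in that way. But that method selects overlapping sets, and sparseness alone cannot make them disjoint. We show that on a compact group disjoint coverings are governed by packing density (theorem \ref{packing_thm}). For instance, Vitali's theorem fails along \emph{every} subsequence of a natural sequence of Euclidean cylinders in $\T^\N$.

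The proof therefore has to choose the shape of the sets as well as their size. We use cubes in Lie quotients of the group, since these pack almost perfectly in every dimension. We make each one so small that thickening its predecessor by it hardly changes the measure, and we select translates from coarse scales to fine ones. This order of selection comes from the quasi-tiling method of Ornstein and Weiss \cite{OW} and from \cite{LI}.

\section{Definitions, theorems and remarks}

The definitions and theorems are stated for general groups. In section \ref{proofs_section} we prove them from a single geometric lemma, which we check there for $\T^\N$. Section \ref{general_section} proves that lemma in general.

Throughout, $G$ is a locally compact Hausdorff group with identity $e$ and left Haar measure $\mu$. We write $\mu^*$ for outer measure and $\Delta$ for the modular function, so that $\mu(Ag)=\Delta(g)\mu(A)$. A set is \emph{bounded} if its closure is compact. It is \emph{null} if it meets every compact set in a set of measure zero, and ``almost every'' refers to this notion.\footnote{For $\sigma$-compact groups it is the usual one.} Measures are non-negative. We recall that a metrizable group always has a compatible left invariant metric (theorem 8.3 in \cite{HR1}).

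\begin{theorem}\label{main_thm}
Let $G$ be metrizable and let $d_0$ be a compatible left invariant metric on $G$. There is a compatible left invariant metric $d\ge d_0$ whose closed balls $B(x,r)$, $0<r<1$, are compact and have the following properties.
\begin{enumerate}
\item[(a)] (Covering inequality) Let $A$ be a bounded set and let $0<r_x<1$ be given for each $x\in A$. Then there is a countable $S\subset A$ such that the balls $B(s,r_s)$, $s\in S$, are pairwise disjoint and
\[\mu^*(A)\le 3\sum_{s\in S}\mu(B(s,r_s)).\]
\item[(b)] (Vitali's theorem) Let $A\subset G$ and let $\cf$ be a family of closed balls which contains, for each $x\in A$, balls $B(x,r)$ with arbitrarily small $r$. Then a disjoint subfamily of $\cf$ covers almost all of $A$.
\item[(c)] (Maximal inequality) For a finite Radon measure $\nu$ put
\[M\nu(x):=\sup_{0<r<1}\frac{\nu(B(x,r))}{\mu(B(x,r))}.\]
Then $\mu(\{M\nu>\lambda\})\le 3\nu(G)/\lambda$ for every $\lambda>0$.
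\item[(d)] (Lebesgue's theorem) If $f$ is locally integrable, then for almost every $x$
\[\lim_{r\to0}\frac{1}{\mu(B(x,r))}\int_{B(x,r)}|f(y)-f(x)|\,d\mu(y)=0.\]
If $\nu$ is a finite Radon measure singular to $\mu$, then $\nu(B(x,r))/\mu(B(x,r))\to0$ for almost every $x$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof allows any constant larger than $2$ in place of $3$. If $G$ is second countable, then $d_0$ can be chosen with all closed balls compact \cite{ST}, and $d$ inherits this property.
\end{remark}

\begin{remark}
The metric $d$ is constructed for the purpose, and the theorem makes no claim about the balls of $d_0$. The metric is far from geodesic: each of its small balls around $e$ almost coincides with a member of one very sparse sequence of neighborhoods.
\end{remark}

To state the results for sequences of sets we need two definitions.

\begin{definition}
A \emph{cell} is a compact symmetric neighborhood of $e$. A sequence of cells $(U_n)$ \emph{shrinks to $e$} if every neighborhood of $e$ contains all but finitely many of them.
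\end{definition}

\begin{definition}
A sequence of cells $(U_n)$ shrinking to $e$ is a \emph{Vitali sequence} if the following holds. Let $A\subset G$ and let $\cf$ be a family of sets such that for each $x\in A$ we have $xU_n\in\cf$ for infinitely many $n$. Then a disjoint subfamily of $\cf$ covers almost all of $A$.
\end{definition}

We say that Borel sets $U_n$ of finite positive measure \emph{differentiate} a function $f$ if $\mu(U_n)^{-1}\int_{xU_n}f\,d\mu\to f(x)$ for almost every $x$.

\begin{theorem}\label{metrizable_thm}
For a locally compact group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is metrizable.
\item $G$ has a Vitali sequence which differentiates every locally integrable function.
\item Some sequence of Borel sets of finite positive measure differentiates every continuous function with compact support.
\end{enumerate}
\end{theorem}

When $G$ is compact we normalize $\mu(G)=1$. The \emph{packing density} $\delta(U)$ of a cell $U$ is then the largest measure of a union of pairwise disjoint left translates of $U$.

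\begin{theorem}\label{packing_thm}
Let $G$ be compact and let $(U_n)$ be a sequence of cells shrinking to $e$. Then $(U_n)$ has a subsequence which is a Vitali sequence if and only if $\delta(U_n)$ does not tend to $0$.
\end{theorem}

We end the section with two applications.

\begin{corollary}\label{fourier_cor}
If $G$ is metrizable and Abelian, there are continuous compactly supported functions $m_n$ on the dual group $\widehat G$ such that for every $f\in L_1(G)$
\[\int_{\widehat G}m_n(\gamma)\widehat f(\gamma)\gamma(x)\,d\gamma\to f(x)\qquad\text{for almost every }x.\]
If $G$ is metrizable and compact, there are trigonometric polynomials $p_n$ such that $f*p_n\to f$ almost everywhere for every $f\in L_1(G)$.
\end{corollary}

\begin{corollary}\label{ergodic_cor}
Let $G$ be second countable and let $d$ be as in theorem \ref{main_thm}. Suppose that $G$ acts in a Borel way on a standard Borel space $\Omega$ and preserves a $\sigma$-finite measure $m$. Then for every $f\in L_1(\Omega,m)$ and $m$-almost every $\omega$
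\[\lim_{r\to0}\frac{1}{\mu(B(e,r))}\int_{B(e,r)}|f(g^{-1}\omega)-f(\omega)|\,d\mu(g)=0.\]
\end{corollary}

\section{Proofs and some remarks}\label{proofs_section}

The group $G$ is metrizable in this section, except in the proof of theorem \ref{metrizable_thm}. The following notion takes the place of doubling.

\begin{definition}
A cell $O$ is \emph{$C$-packable} if every bounded set $A$ contains a finite set $S$ such that the translates $sO$, $s\in S$, are pairwise disjoint and
\[\mu^*(A)\le C\,|S|\,\mu(O).\]
\end{definition}

Note that $sO$ and $s'O$ are disjoint if and only if $s'\notin sO^2$. We do not ask the translates to cover $A$, and no enlargement of them appears in the inequality. This is why $C$ can stay bounded as the dimension grows.

\subsection{A single scale}

We first show that one good finite packing is enough to handle every set $A$.

\begin{lemma}\label{local_lemma}
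Let $O$ be a cell and let $T$ be a finite non-empty set such that the translates $tO$, $t\in T$, are pairwise disjoint. Put $E:=TO^2$. Then $O$ is $C$-packable with
\[C:=\frac{\int_E\Delta(z)^{-1}\,d\mu(z)}{\mu(O)\sum_{t\in T}\Delta(t)^{-1}}.\]
\end{lemma}

\begin{proof}
Let $F$ be a bounded Borel set with $\mu(F)>0$ and put $N(y):=|yT\cap F|$. Then
\[\int_G N(y)\,d\mu(y)=\sum_{t\in T}\mu(Ft^{-1})=\mu(F)\sum_{t\in T}\Delta(t)^{-1},\]
and by Fubini's theorem
\[\int_G\mu(F\cap yE)\,d\mu(y)=\int_E\mu(Fz^{-1})\,d\mu(z)=\mu(F)\int_E\Delta(z)^{-1}\,d\mu(z).\]
So the function $C\mu(O)N(y)-\mu(F\cap yE)$ has integral zero. It is non-positive where $N=0$, and the set $\{N>0\}$ has positive measure. Hence there is a $y$ with
\begin{equation}\label{good_position}
yT\cap F\neq\emptyset\qquad\text{and}\qquad\mu(F\cap yE)\le C\,|yT\cap F|\,\mu(O).
\end{equation}

Now let $A$ be bounded and put $F_0:=\overline A$. As long as $\mu(F_j)>0$, choose $y_j$ satisfying \eqref{good_position} for $F_j$, and put
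\[S_j:=y_jT\cap F_j,\qquad F_{j+1}:=F_j\setminus y_jE.\]
The translates $sO$, $s\in S_j$, are pairwise disjoint. They are also disjoint from all translates chosen later, because $F_{j+1}$ misses $S_jO^2\subset y_jE$. Each step adds at least one translate, and all the translates lie in the compact set $\overline AO$. Thus the process stops after finitely many steps, at a set $F_j$ of measure zero. With $S':=\bigcup_jS_j$ we get
\[\mu(\overline A)=\sum_j\mu(F_j\cap y_jE)\le C\,|S'|\,\mu(O).\]

It remains to move $S'$ from $\overline A$ into $A$. Since $O^2$ is closed, the finitely many conditions $s^{-1}s'\notin O^2$, for distinct $s,s'\in S'$, survive small perturbations. Replacing each point of $S'$ by a sufficiently close point of $A$ gives the required set $S$.
\end{proof}

The next lemma is the only place where the structure of $G$ is used.

\begin{lemma}\label{cube_lemma}
For every neighborhood $V$ of $e$ and every $\eps>0$ there are a cell $O\subset V$ and a symmetric open neighborhood $I$ of $e$ such that
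\[\overline I\subset\interior O,\qquad\mu(O)\le(1+\eps)\mu(I),\]
and $O$ is $(1+\eps)$-packable.
\end{lemma}

\begin{proof}[Proof for $G=\T^\N$, where $\T=\R/\mathbb Z$]
Choose $k$ so that $V$ contains a cylinder over a neighborhood of $0$ in $\T^k$. Fix $\eta>0$ and $N\in\N$ with
\begin{equation}\label{parameters}
(1+2\eta)^k(1+1/N)^k<1+\eps.
\end{equation}
For small $s>0$ let $I$ and $O$ be the cylinders over $(-s,s)^k$ and $[-(1+\eta)s,(1+\eta)s]^k$. Let $T$ consist of the $N^k$ points $(2(1+2\eta)sj,0)$ with $j\in\{1,\dots,N\}^k$. The translates of $O$ by $T$ are disjoint, and $T+O+O$ lies in a cylinder over a cube of side $2(1+2\eta)s(N+1)$. By \eqref{parameters}, both $\mu(O)/\mu(I)$ and the constant of lemma \ref{local_lemma} are less than $1+\eps$.
\end{proof}

The general case is proved in section \ref{general_section}.

\subsection{Passing between scales}

In this subsection $O_0\supset O_1\supset\cdots$ are cells shrinking to $e$, and $C,D\ge1$ are constants such that for every $n$
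\begin{equation}\label{scales}
O_n\text{ is $C$-packable}\qquad\text{and}\qquad\mu(O_nO_{n+1})\le D\mu(O_n).
\end{equation}
The second condition can always be arranged, for any $D>1$, by taking $O_{n+1}$ small. Indeed, $O_n$ lies in an open set of measure at most $D\mu(O_n)$, and by compactness this open set contains $O_nW$ for some neighborhood $W$ of $e$.

\begin{lemma}\label{selection_lemma}
Let $A$ be bounded and let an integer $n(x)\ge0$ be given for each $x\in A$. There is a countable $S\subset A$ such that the sets $sO_{n(s)}$, $s\in S$, are pairwise disjoint and
\[\mu^*(A)\le(C+D)\sum_{s\in S}\mu(O_{n(s)}).\]
\end{lemma}

\begin{proof}
We define finite sets $S_0,S_1,\dots$ in turn. Given $S_k$ for $k<n$, put
\[A_n:=\{x\in A\ |\ n(x)=n\}\setminus\bigcup_{k<n}S_kO_kO_{k+1}.\]
Choose $S_n\subset A_n$ so that the translates $sO_n$, $s\in S_n$, are disjoint and $\mu^*(A_n)\le C|S_n|\mu(O_n)$.

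Let $s\in S_k$ and $s'\in S_n$ with $k<n$. If $sO_k$ met $s'O_n$, then $s'$ would lie in $sO_kO_n\subset sO_kO_{k+1}$, contrary to $s'\in A_n$. So all the selected sets are disjoint. By construction,
\[A\subset\bigcup_nA_n\ \cup\ \bigcup_nS_nO_nO_{n+1}.\]
Hence $\mu^*(A)\le(C+D)\sum_n|S_n|\mu(O_n)$, and we take $S:=\bigcup_nS_n$.
\end{proof}

The passage from this inequality to a covering theorem is the classical exhaustion argument.

\begin{lemma}\label{vitali_lemma}
Let $0<\theta\le1$ and $A\subset G$, and let $\cf$ be a family of sets. Suppose that for each $x\in A$ and infinitely many $n$ there is a compact $B\in\cf$ with $B\subset xO_n$ and $\mu(B)\ge\theta\mu(O_n)$. Then a disjoint subfamily of $\cf$ covers almost all of $A$.
\end{lemma}

\begin{proof}
Put $\beta:=\theta/(4(C+D))$. Let $A'\subset A$ be bounded with $a:=\mu^*(A')>0$, and let $F$ be a closed set disjoint from $A'$. We claim that there are finitely many disjoint compact members of $\cf$, all missing $F$, whose union $Y$ satisfies
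\begin{equation}\label{one_round}
\mu^*(A'\setminus Y)\le(1-\beta)a.
\end{equation}

Take an open set $P\supset A'$ which misses $F$ and has $\mu(P)\le(1+\beta)a$. For each $x\in A'$ choose $n(x)$ and a compact $B_x\in\cf$ with
\[B_x\subset xO_{n(x)}\subset P,\qquad\mu(B_x)\ge\theta\mu(O_{n(x)}).\]
Lemma \ref{selection_lemma} gives disjoint sets $B_s$ of total measure at least $4\beta a$. Finitely many of them have a union $Y$ with $\mu(Y)\ge2\beta a$. Then $\mu^*(A'\setminus Y)\le\mu(P)-\mu(Y)$, which proves \eqref{one_round}.

Suppose that $A\subset\bigcup_jQ_j$ for an increasing sequence of compact sets $Q_j$. At stage $j$ we apply the claim repeatedly, with $F$ the union of the finitely many sets chosen so far and $A':=(A\cap Q_j)\setminus F$. After finitely many applications the uncovered part of $A\cap Q_j$ has outer measure less than $1/j$. The sets chosen at all stages are disjoint and cover almost all of $A$.

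In general, $O_0$ generates an open $\sigma$-compact subgroup $G_0$, and $xO_n\subset xG_0$. So we may treat each left coset of $G_0$ separately. A compact set meets only finitely many cosets, so the uncovered part of $A$ is null.
\end{proof}

\begin{proof}[Proof of theorem \ref{packing_thm}]
The existence of $(U_n)$ makes $G$ first countable, hence metrizable. Since $G$ is compact, $\Delta\equiv1$. Applying lemma \ref{local_lemma} to a densest packing, and using $\mu(E)\le1$, we see that every cell $U$ is $\delta(U)^{-1}$-packable.

If $\delta(U_n)\ge c>0$ for infinitely many $n$, we can extract a decreasing subsequence satisfying \eqref{scales} with $C=1/c$ and $D=2$. By lemma \ref{vitali_lemma} with $\theta=1$, it is a Vitali sequence.

If $\delta(U_n)\to0$, then every subsequence has a further subsequence $(U_{n_j})$ with $\sum_j\delta(U_{n_j})<1$. Let $A=G$ and let $\cf$ consist of all left translates of the sets $U_{n_j}$. A disjoint subfamily of $\cf$ has total measure at most $\sum_j\delta(U_{n_j})$, so it cannot cover almost all of $G$.
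\end{proof}

\subsection{The metric}

We want a metric all of whose small balls are close to the cells of lemma \ref{cube_lemma}. The construction is a variant of the Birkhoff--Kakutani metrization, arranged so that the distance from $e$ changes only across the thin layers $O\setminus I$.

\begin{lemma}\label{metric_lemma}
Let $d_0$ be a compatible left invariant metric and let $\eps>0$. There are a compatible left invariant metric $d\ge d_0$, cells $O_0\supset O_1\supset\cdots$ shrinking to $e$, and open sets $I_n$, such that \eqref{scales} holds with $C=D=1+\eps$, $\mu(O_n)\le(1+\eps)\mu(I_n)$, and
\begin{equation}\label{sandwich}
xI_n\subset B(x,r)\subset xO_n\qquad\text{whenever }2^{-n-1}\le r<2^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
We choose the pairs $I_n\subset O_n$ recursively by lemma \ref{cube_lemma}. With each pair we choose a continuous $\varphi_n:G\to[0,1]$ which is $0$ on $I_n$, is $1$ outside $O_n$, and satisfies $\varphi_n(g^{-1})=\varphi_n(g)$. Such a function is obtained by symmetrizing a Urysohn function. As $1-\varphi_n$ has compact support, $\varphi_n$ is uniformly continuous. So we can take each $O_n$ small enough that:
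\begin{enumerate}
\item[(i)] $d_0(e,h)\le2^{-n-1}$ for $h\in O_n$;
\item[(ii)] $O_n^2\subset I_{n-1}$ and $\mu(O_{n-1}O_n)\le(1+\eps)\mu(O_{n-1})$, if $n\ge1$;
\item[(iii)] $|\varphi_k(gh)-\varphi_k(g)|\le2^{-n-1}$ for all $k<n$, $g\in G$ and $h\in O_n$.
\end{enumerate}
Define
\[\ell(g):=\sup_{n\ge0}2^{-n}\varphi_n(g).\]
This function is continuous and symmetric, it vanishes at $e$, and it is at most $1$. Moreover,
\begin{equation}\label{levels}
\ell\le2^{-n-1}\ \text{ on }I_n,\qquad\ell\ge2^{-n}\ \text{ outside }O_n.
\end{equation}

We claim that $\ell(gh)\le\ell(g)+\ell(h)$. This is clear if $g$ or $h$ equals $e$ or lies outside $O_0$. Otherwise, by (i), there are $n$ and $m$ with $g\in O_n\setminus O_{n+1}$ and $h\in O_m\setminus O_{m+1}$. Then $\ell(g)\ge2^{-n-1}$ and $\ell(h)\ge2^{-m-1}$. Passing to inverses if necessary, we may assume that $m\ge n$.

If $m=n$, it is enough to show that $\ell(gh)\le2^{-n}$. This is trivial for $n=0$. For $n\ge1$ it follows from \eqref{levels}, because $gh\in O_n^2\subset I_{n-1}$.

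If $m>n$, we bound each term in the definition of $\ell(gh)$. For $k>n$ we have $2^{-k}\varphi_k(gh)\le2^{-n-1}\le\ell(g)$. For $k\le n$, condition (iii) at stage $m$ gives
\[2^{-k}\varphi_k(gh)\le2^{-k}\varphi_k(g)+2^{-m-1}\le\ell(g)+\ell(h).\]
This proves the claim.

Now put $d(x,y):=\max\{\ell(x^{-1}y),d_0(x,y)\}$. This is a left invariant metric. It is continuous and dominates $d_0$, so it is compatible. The inclusions \eqref{sandwich} follow from \eqref{levels} and (i).
\end{proof}

\begin{proof}[Proof of theorem \ref{main_thm}]
Apply lemma \ref{metric_lemma} with $\eps=1/5$. By \eqref{sandwich}, a ball $B(x,r)$ with $2^{-n-1}\le r<2^{-n}$ is a closed subset of $xO_n$, hence compact, and its measure is at least $\mu(O_n)/(1+\eps)$.

(a) Define $n(x)$ by $2^{-n(x)-1}\le r_x<2^{-n(x)}$ and apply lemma \ref{selection_lemma}. The balls $B(s,r_s)$ are disjoint because the sets $sO_{n(s)}$ are, and
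\[\mu^*(A)\le2(1+\eps)^2\sum_{s\in S}\mu(B(s,r_s))\le3\sum_{s\in S}\mu(B(s,r_s)).\]

(b) This is lemma \ref{vitali_lemma} with $\theta=1/(1+\eps)$.

(c) The quotient defining $M\nu$ is upper semicontinuous in $x$ and right continuous in $r$. So the supremum may be taken over rational $r$, and $M\nu$ is a Borel function. Let $Q$ be compact. For each $x\in Q$ with $M\nu(x)>\lambda$, choose $r_x$ with $\nu(B(x,r_x))>\lambda\mu(B(x,r_x))$. By (a),
\[\mu(Q\cap\{M\nu>\lambda\})\le\frac3\lambda\sum_{s\in S}\nu(B(s,r_s))\le\frac3\lambda\nu(G).\]
The measure $\nu$ is carried by a $\sigma$-compact set $Z$, and $M\nu$ vanishes outside the $\sigma$-compact set $ZO_0$. Letting $Q$ increase to $ZO_0$ gives (c).

(d) The first statement is local, so we may assume that $f\in L_1(G)$. Let $Lf(x)$ denote the upper limit of the averages in question. For continuous $g$ with compact support we have
\[Lf\le M(|f-g|\mu)+|f-g|.\]
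By (c) and Markov's inequality, $\mu^*(\{Lf>2\lambda\})\le4\|f-g\|_1/\lambda$. The right side can be made arbitrarily small, so $Lf=0$ almost everywhere.

If $\nu$ is singular, choose a compact null set $F$ with $\nu(G\setminus F)<\eta$. At points outside $F$, the upper limit of $\nu(B(x,r))/\mu(B(x,r))$ is at most $M(\nu|_{G\setminus F})(x)$. So it exceeds $\lambda$ on a set of outer measure at most $3\eta/\lambda$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of theorem \ref{metrizable_thm}]
If $G$ is metrizable, the balls $B(e,2^{-n})$, $n\ge1$, satisfy (2) by theorem \ref{main_thm}. Clearly (2) implies (3).

Let $(U_n)$ be as in (3), and put
\[H:=\{h\in G\ |\ \mu(hU_n\,\triangle\,U_n)=0\text{ for all }n\}.\]
Translation is continuous in $L_1(G)$, so $H$ is a $G_\delta$ set. If $h\in H$, the averages of a function over $xhU_n$ and over $xU_n$ coincide. Hence every continuous $f$ with compact support satisfies $f(xh)=f(x)$ almost everywhere, and therefore everywhere. This forces $h=e$. So $\{e\}$ is a $G_\delta$ set. By local compactness $G$ is first countable, and thus metrizable.
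\end{proof}

\subsection{Some counter examples}\label{examples_section}

The following two examples in $\T^\N$ show that neither doubling nor sparseness alone could have given our theorems.

\begin{enumerate}
\item \emph{There are no small doubling sets.} Let $U\subset\T^\N$ be compact, and suppose that the first $k$ coordinates of its points lie in $(-\frac14,\frac14)$. We claim that
\[\mu(U-U)\ge2^k\mu(U).\]
For $x\in\T^k$, let $a(x)$ and $b(x)$ be the measures of the fibers of $U$ and $U-U$ over $x$. For $t>0$ the set $A_t:=\{a\ge t\}$ is compact. If $x,x'\in A_t$, the fiber of $U-U$ over $x-x'$ contains a translate of the fiber of $U$ over $x$. So $b\ge t$ on $A_t-A_t$. This set lies in $(-\frac12,\frac12)^k$, and by the Brunn--Minkowski inequality its measure is at least $2^k$ times that of $A_t$. Integrating over $t$ proves the claim.

By inner regularity, no sequence of Borel sets of positive measure shrinking to $0$ satisfies \eqref{doubling}. In particular, Haar measure is not doubling for any compatible invariant metric.

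\item \emph{The shape matters.} Let $U_n$ be the cylinder over the closed Euclidean ball of radius $1/(4n)$ around $0$ in $\T^n$. These cells shrink to $0$. Disjoint translates of $U_n$ give a periodic packing of $\R^n$ by equal balls, with the same density. By Blichfeldt's bound \cite{BL},
\[\delta(U_n)\le\frac{n+2}{2}\,2^{-n/2}\to0.\]
So by theorem \ref{packing_thm} no subsequence of $(U_n)$, however sparse, is a Vitali sequence.
\end{enumerate}

\subsection{Applications}

\begin{proof}[Proof of corollary \ref{fourier_cor}]
Put $B_n:=B(e,2^{-n})$ and $k_n:=1_{B_n}/\mu(B_n)$. Since $B_n$ is symmetric, $f*k_n(x)$ is the average of $f$ over $xB_n$. By theorem \ref{main_thm} it tends to $f(x)$ almost everywhere.

Choose $p_n\in L_1(G)$ with $\|p_n-k_n\|_1\le2^{-n}$. In the Abelian case we take $\widehat{p_n}$ to have compact support (theorem 2.6.6 in \cite{RU}). In the compact case we take $p_n$ to be a trigonometric polynomial, by the Peter--Weyl theorem. Then
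\[\int_G\sum_{n\ge1}|f*p_n-f*k_n|\,d\mu\le\|f\|_1,\]
so $f*p_n\to f$ almost everywhere. In the Abelian case put $m_n:=\widehat{p_n}$. By the inversion theorem, the integral in the statement equals $f*p_n$ almost everywhere.
\end{proof}

\begin{proof}[Proof of corollary \ref{ergodic_cor}]
We may take $f$ to be Borel. Put $F_\omega(x):=f(x^{-1}\omega)$. By Fubini's theorem, $F_\omega$ is locally integrable for almost every $\omega$. Let $Z$ be the set of those $\omega$ for which $F_\omega$ is not locally integrable or the conclusion fails. This is a Borel set, since it is enough to consider rational $r$.

We have $F_{x^{-1}\omega}(g)=F_\omega(xg)$. So by theorem \ref{main_thm}(d), for almost every $\omega$ we have $x^{-1}\omega\notin Z$ for almost every $x$. By Fubini's theorem there is an $x$ with $m(xZ)=0$, and hence $m(Z)=0$.
\end{proof}

\section{Generalization to locally compact groups}\label{general_section}

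It remains to prove lemma \ref{cube_lemma} for an arbitrary group. The projections $\T^\N\to\T^k$ are replaced by the quotient maps given by the following theorem.

\begin{theorem}[Gleason--Yamabe, see theorem 1.1.13 in \cite{TA}]\label{GY_thm}
Let $G$ be a locally compact group and let $V$ be an open neighborhood of $e$. There are an open subgroup $G'$ and a compact normal subgroup $K$ of $G'$ such that $K\subset V$ and $G'/K$ is a Lie group.
\end{theorem}

\begin{proof}[Proof of lemma \ref{cube_lemma}]
We may assume that $V$ is open. Take $G'$ and $K$ from theorem \ref{GY_thm}, let $\pi:G'\to L:=G'/K$ be the quotient map, and put $k:=\dim L$. If $k=0$, then $K$ is open and we take $I=O=K$. Lemma \ref{local_lemma} with $T=\{e\}$ shows that $K$ is $1$-packable.

Assume that $k\ge1$. We will use three consequences of the compactness of $K$. First, $\pi$ is proper, and $\pi^{-1}(W)\subset V$ for every small enough neighborhood $W$ of the identity of $L$. Second, $\nu(X):=\mu(\pi^{-1}(X))$ is a left Haar measure on $L$. Third, $\Delta$ is trivial on $K$, so on $G'$ it factors through a continuous function on $L$.

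Identify the Lie algebra of $L$ with $\R^k$, and write $Q(s):=[-s,s]^k$. Near $0$ the exponential map is a diffeomorphism. In these coordinates $\nu$ has a continuous positive density, and
\begin{equation}\label{product}
\log(\exp x\,\exp y)=x+y+O(|x|^2+|y|^2).
\end{equation}
Fix $\eta$ and $N$ satisfying \eqref{parameters}. For small $s>0$ put
\[I':=\exp(\interior Q(s)),\qquad O':=\exp(Q((1+\eta)s)),\]
and let $T'$ consist of the points $\exp x_j$, where $x_j:=2(1+2\eta)sj$ and $j\in\{1,\dots,N\}^k$.

We let $s\to0$, keeping $L$, $\eta$ and $N$ fixed. All the vectors involved have length $O(s)$, so the errors in \eqref{product} are $O(s^2)$. Hence for small $s$
\begin{align*}
(\exp x_j)\,O'&\subset\exp\bigl(x_j+Q((1+\tfrac32\eta)s)\bigr),\\
(\exp x_j)\,O'^2&\subset\exp\bigl(x_j+Q(2(1+2\eta)s)\bigr).
\end{align*}
Distinct vectors $x_j$ differ by at least $2(1+2\eta)s$ in some coordinate. So the first inclusion shows that the translates $tO'$, $t\in T'$, are pairwise disjoint. The second shows that $T'O'^2$ lies in the exponential image of a cube of side $2(1+2\eta)s(N+1)$. Since the density of $\nu$ is continuous and positive at $0$, we get
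\[\lim_{s\to0}\frac{\nu(O')}{\nu(I')}=(1+\eta)^k,\qquad
\limsup_{s\to0}\frac{\nu(T'O'^2)}{|T'|\,\nu(O')}\le(1+2\eta)^k(1+1/N)^k.\]
By \eqref{parameters}, both bounds are less than $1+\eps$.

Now put $I:=\pi^{-1}(I')$ and $O:=\pi^{-1}(O')$, and let $T$ contain one preimage of each point of $T'$. Since $\exp(-x)=(\exp x)^{-1}$, the sets $I$ and $O$ are symmetric. For small $s$, the set $I$ is open, $O$ is a cell contained in $V$, $\overline I\subset\interior O$, and $\mu(O)\le(1+\eps)\mu(I)$.

The translates $tO$, $t\in T$, are pairwise disjoint, and $TO^2=\pi^{-1}(T'O'^2)$. On this last set $\Delta$ tends to $1$ uniformly as $s\to0$. So for small $s$ the constant in lemma \ref{local_lemma} is less than $1+\eps$, and $O$ is $(1+\eps)$-packable.
\end{proof}

This completes the proofs of all the results stated above.

\section{Open problems}

We close with three questions that our method does not answer.

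\begin{enumerate}
\item Which compact metrizable groups have a Vitali sequence of conjugation invariant cells? For Abelian groups this is automatic from theorem \ref{metrizable_thm}, but in general our cubes are not invariant. By theorem \ref{packing_thm}, the question is whether there are arbitrarily small invariant cells with packing density bounded below. We do not know the answer for $SU(2)^\N$.

\item Does $\T^\N$ have a compatible invariant \emph{geodesic} metric for which parts (b) and (d) of theorem \ref{main_thm} hold? The balls of a geodesic metric cannot skip the intermediate sizes, as ours do.

\item What is the best universal constant in parts (a) and (c) of theorem \ref{main_thm}? Our proof gives every constant larger than $2$. The loss occurs in lemma \ref{selection_lemma}, where the points covered by a selected set are counted separately from the points used to select it.
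\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BL} H. F. Blichfeldt, \emph{The minimum value of quadratic forms, and the closest packing of spheres}, Math. Ann. 101 (1929), 605--608.

\bibitem{CG} W. W. Comfort and H. Gordon, \emph{Vitali's theorem for invariant measures}, Trans. Amer. Math. Soc. 99 (1961), 83--90.

\bibitem{EH} R. E. Edwards and E. Hewitt, \emph{Pointwise limits for sequences of convolution operators}, Acta Math. 113 (1965), 181--218.

\bibitem{FR} E. Fern\'andez and L. Roncal, \emph{A decomposition of Calder\'on--Zygmund type and some observations on differentiation of integrals on the infinite-dimensional torus}, Potential Anal. 53 (2020).

\bibitem{HR1} E. Hewitt and K. A. Ross, \emph{Abstract Harmonic Analysis I}, Springer, 1963.

\bibitem{HR2} E. Hewitt and K. A. Ross, \emph{Abstract Harmonic Analysis II}, Springer, 1970.

\bibitem{IT} A. Ionescu Tulcea and C. Ionescu Tulcea, \emph{On the existence of a lifting commuting with the left translations of an arbitrary locally compact group}, Proc. Fifth Berkeley Sympos. Math. Statist. and Probability, vol. II, 1967.

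\bibitem{KO} D. Kosz, \emph{On differentiation of integrals in the infinite-dimensional torus}, Studia Math. 258 (2021).

\bibitem{LI} E. Lindenstrauss, \emph{Pointwise theorems for amenable groups}, Invent. Math. 146 (2001), 259--295.

\bibitem{NT} A. Naor and T. Tao, \emph{Random martingales and localization of maximal inequalities}, J. Funct. Anal. 259 (2010), 731--779.

\bibitem{OW} D. S. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. 48 (1987), 1--141.

\bibitem{RF} J. L. Rubio de Francia, \emph{Nets of subgroups in locally compact groups}, Comment. Math. Prace Mat. 20 (1977/78), 453--466.

\bibitem{RU} W. Rudin, \emph{Fourier Analysis on Groups}, Interscience, 1962.

\bibitem{ST} R. A. Struble, \emph{Metrics in locally compact groups}, Compositio Math. 28 (1974), 217--222.

\bibitem{TA} T. Tao, \emph{Hilbert's Fifth Problem and Related Topics}, Graduate Studies in Mathematics 153, Amer. Math. Soc., 2014.

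\end{thebibliography}

\end{document}
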